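# Signature formulas for the index of a 1-form on real quotient singularities and on arbitrary real singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebeling and Gusein-Zade proved that the radial index of a 1-form on the real part of $\mathbb C^n/G$ is the signature of a residue pairing, provided $G\subset GL_n(\mathbb R)$ is finite and abelian. We prove this for every finite group and every real structure on a quotient singularity, and we compute the whole equivariant signature. We then extend the equivariant formula to 1-forms with compact zero set. This gives a signature formula for the radial index on an arbitrary real analytic singularity.

## 1. Introduction

Let $\omega=\sum A_j\,dz_j$ be a germ of a holomorphic 1-form on $V=\mathbb C^n$ with no zeros outside $0$. The space $\Omega_\omega=\Omega^n_{V,0}/\omega\wedge\Omega^{n-1}_{V,0}$ carries the nondegenerate, coordinate-independent residue pairing
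$$B(\varphi_1dz,\varphi_2dz)=\operatorname{Res}\begin{bmatrix}\varphi_1\varphi_2\,dz\\ A_1\cdots A_n\end{bmatrix}.$$

### Known results

For real $\omega$, the signature of $B$ on the real part of $\Omega_\omega$ is the index of $\omega|_{\mathbb R^n}$ (Eisenbud–Levine [EL], Khimshiashvili [Kh]).

Suppose $\omega$ is also invariant under a finite group $G\subset GL_n(\mathbb R)$. For **abelian** $G$, Ebeling and Gusein-Zade [EG1, Theorem 1] proved that the signature on the invariant part is the radial index on the real part of $\mathbb C^n/G$. Their later survey [EG2] calls the non-abelian case "very probable". I know of no proof of it in the literature.

Gusein-Zade [GZ] and Damon [Da] studied the full $G$-signature. It is the reduction of the equivariant index when $|G|$ is odd. The natural extension of this statement to even order is false [EG1, §9]. The complex analogue, which describes $\Omega_\omega$ as a $G$-module, is in [GZM].

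On other singular spaces there are signature formulas for curves [MvS], and for vector fields on isolated hypersurface [GMM] and complete intersection [He] singularities. For 1-forms on isolated complete intersections there is a formula using a smoothing [EG5]. The introduction of [EG1] points out the lack of an algebraic signature formula for 1-forms on singular varieties, even on hypersurfaces.

### New results

A *Real action* on a complex manifold $Y$ is an action of a finite group $\Gamma$ with a subgroup $G$ of index two, such that $G$ acts holomorphically and $\Gamma^-=\Gamma\setminus G$ acts antiholomorphically. An element $\gamma$ acts on complex forms by $(\gamma^{-1})^*$, followed by complex conjugation if $\gamma\in\Gamma^-$. This action preserves bidegrees. For $\gamma\in\Gamma^-$, an invariant $(1,0)$-form restricts to a real 1-form on the fixed manifold $Y^\gamma$.

A linear Real action on $V$ gives a real structure on $V/G$. Let $W$ be its set of real points, and let $\operatorname{ind}(\omega;W,0)$ be the radial index, defined as in [EG1] (see §2.3). The setting of [EG1] is $\Gamma=G\times\langle\sigma\rangle$, where $\sigma$ is complex conjugation and $G\subset GL_n(\mathbb R)$ is abelian.

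**Theorem A.** *For every linear Real action on $V$ and every invariant $\omega$ with no zeros outside $0$,*
$$\operatorname{sgn}\big(B|_{\Omega_\omega^\Gamma}\big)=\operatorname{ind}(\omega;W,0).$$
*Every antiholomorphic involution of a germ of a quotient singularity comes from a linear Real action.*

This settles the non-abelian case. It also covers groups that are not conjugate into $GL_n(\mathbb R)$, for which the invariant morsifications used in [EG1] need not exist.

Theorem A is the average of a finer statement. Let $s(\gamma;\Omega_\omega)$ be half the value at $\gamma$ of the equivariant signature of the real form $\operatorname{Re}B$ (see §2.1).

**Theorem B.** *For every $\gamma\in\Gamma^-$,*
$$s(\gamma;\Omega_\omega)=\operatorname{ind}_0(\omega|_{V^\gamma}).$$
*In particular, let $G\subset GL_n(\mathbb R)$ be any finite group, and let $\omega$ be real and invariant. Then the $G$-signature of $B$ on the real part of $\Omega_\omega$ has character*
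$$g\longmapsto\operatorname{ind}_0\big(\omega|_{\mathbb R^n_{g+}\oplus\, i\mathbb R^n_{g-}}\big),\qquad \mathbb R^n_{g\pm}=\{x\in\mathbb R^n:gx=\pm x\}.$$

Now let $\omega$ be a holomorphic 1-form with compact zero set on an $n$-dimensional complex manifold $Y$. The hypercohomology
$$H_\omega(Y)=\mathbb H^n\big(Y,(\Omega_Y^\bullet,\omega\wedge)\big)$$
carries a Serre duality pairing $B$, which generalizes the residue pairing (§4.1).

For a real 1-form $\eta$ with compact zero set, let $\operatorname{Ind}\eta$ be the sum of the indices of a compactly supported perturbation with finitely many zeros. An isolated point of a manifold always counts as a zero of index $1$.

**Theorem C.** *If $\omega$ is invariant under a Real action on $Y$, then for all $\gamma\in\Gamma^-$,*
$$s(\gamma;H_\omega(Y))=\operatorname{Ind}(\omega|_{Y^\gamma}).$$

For trivial $G$ and proper algebraic $Y$, this follows from work of Levine–Raksit [LR] and Bachmann–Wickelgren [BW]. The idea of using the duality pairing on the Koszul complex comes from that theory, where it is credited to Hopkins, Raksit and Serre. Theorem C is equivariant, and $Y$ need not be compact, algebraic or Kähler.

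When $G$ is trivial, write $\operatorname{sgn}(Y,\omega)$ for the signature of $B$ on the real part of $H_\omega(Y)$. A subscript $\mathbb R$ denotes real points.

**Theorem D.** *Let $(X,0)\subset(\mathbb C^N,0)$ be a reduced analytic germ invariant under conjugation. Let $\omega$ be a real holomorphic 1-form on $(\mathbb C^N,0)$.*

*(a) Suppose $X$ has pure positive dimension and an isolated singularity. Let $f:Y\to X$ be a real resolution that is an isomorphism over $X\setminus0$. If $\omega|_{X\setminus 0}$ has no zeros, then*
$$\operatorname{ind}(\omega;X_{\mathbb R},0)=\operatorname{sgn}(Y,f^*\omega)+1-\chi\big(f^{-1}(0)_{\mathbb R}\big).$$

*(b) For arbitrary $X$ there are a Whitney stratification $\mathcal S$ of $X$, finitely many proper real holomorphic maps $f_j:Y_j\to X$ from manifolds, and signs $\varepsilon_j$, all independent of $\omega$, such that*
$$\operatorname{ind}(\omega;X_{\mathbb R},0)=\sum_j\varepsilon_j\operatorname{sgn}(Y_j,f_j^*\omega)$$
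*whenever $\omega$ has an isolated singular point at $0$ with respect to $\mathcal S$.*

Unlike Theorem A, Theorem D uses resolutions of singularities. It requires neither a complete intersection hypothesis nor a smoothing.

## 2. Preliminaries

### 2.1. Equivariant signatures

Let $H$ be a finite-dimensional complex vector space with a linear Real action and a nondegenerate symmetric form $B$. Assume that $G$ preserves $B$ and that $B(\gamma a,\gamma b)=\overline{B(a,b)}$ for $\gamma\in\Gamma^-$.

Diagonalize $\operatorname{Re}B$ with respect to an invariant real scalar product. Let $J$ be $+1$ on the positive eigenspaces and $-1$ on the negative ones. Put
$$s(\gamma;H)=\tfrac12\operatorname{tr}_{\mathbb R}(\gamma J).$$
Thus $2s$ is the character of the usual equivariant signature of $\operatorname{Re}B$. It is independent of the scalar product and locally constant in families [AS, III, §6].

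Multiplication by $i$ commutes with $G$ and changes the sign of $\operatorname{Re}B$. Hence $s(g;H)=0$ for $g\in G$. The form $B$ is real on $H^\Gamma$, and averaging gives
$$\operatorname{sgn}(B|_{H^\Gamma})=\operatorname{tr}(J|_{H^\Gamma})=\frac1{|G|}\sum_{\gamma\in\Gamma^-}s(\gamma;H).\tag{1}$$

Suppose $\Gamma=G\times\langle\sigma\rangle$. On $H=H^\sigma\oplus iH^\sigma$ we can take $J=J_0\oplus(-J_0)$, and $g\sigma$ acts as $g\oplus(-g)$. So $s(g\sigma;H)=\operatorname{tr}(gJ_0)$ is the character of the $G$-signature of $B|_{H^\sigma}$. Since $V^{g\sigma}=\mathbb R^n_{g+}\oplus i\mathbb R^n_{g-}$, the second assertion of Theorem B follows from the first.

### 2.2. Fixed points

Taking real parts identifies invariant $(1,0)$-forms with invariant real 1-forms. A real covector invariant under a finite group is determined by its restriction to the fixed subspace. Hence:

**(Z)** Let $K\subset\Gamma$ be a subgroup and $y\in Y^K$. An invariant $(1,0)$-form $\theta$ vanishes at $y$ if and only if $\operatorname{Re}\theta|_{Y^K}$ does.

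A Real action can be linearized holomorphically at a fixed point $y$, by Cartan's averaging. Indeed, if $c$ is a chart at $y$ with values in $T_yY$ and derivative the identity, then $|\Gamma|^{-1}\sum_\gamma(d_y\gamma)^{-1}\circ c\circ\gamma$ is an equivariant holomorphic chart.

### 2.3. The radial index

We recall the definition from [EG3, EG4]. Let $X\subset\mathbb R^N$ be a closed subanalytic germ with a Whitney stratification in which $\{0\}$ is a stratum. A *singular point* of a 1-form is a zero of its restriction to a stratum.

Suppose $\eta$ has no singular point other than $0$ in a small ball. One can choose an *adapted* form $\tilde\eta$ with the following properties.

- It equals $\eta$ near the boundary sphere and has finitely many singular points.
- Near each singular point $x$ there are analytic coordinates $(u,w)$ in which the stratum is $\{w=0\}$ and $\tilde\eta=\eta_x(u)+d|w|^2$.

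Put $m_x=\operatorname{ind}_x\eta_x$, so that $m_0=1$. The radial index is
$$\operatorname{ind}(\eta;X,0)=\sum_xm_x.$$
It is independent of the choices, and on a manifold it is the usual index.

If a finite group $G$ acts and the strata have constant isotropy, then $\tilde\eta$ can be chosen invariant. The equivariant index is $\operatorname{ind}^G=\sum m_x[G/G_x]$, summed over the orbits of singular points. Its reduction $r^{(0)}\operatorname{ind}^G$ is the sum of the $m_x$ over these orbits.

Let $\pi:V\to V/G$ be the quotient map. As in [EG1], we put
$$\operatorname{ind}(\omega;W,0)=r^{(0)}\operatorname{ind}^G(\operatorname{Re}\omega;\pi^{-1}W,0).$$
If $\omega=\pi^*\eta$, this is the radial index of $\eta$ on $W$ [EG1, Proposition 1].

## 3. Quotient singularities

### Proof of Theorem B

We may assume $\Gamma=\langle\gamma\rangle$.

**Step 1: there is an invariant 1-form with a nondegenerate zero.**

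Write $V=V_0\oplus V_1$, where $V_0=\ker(\gamma^2-1)$ and $V_1$ is the sum of the other eigenspaces of $\gamma^2$. Then $V^\gamma$ is a real form of $V_0$. Choose $\gamma$-invariant linear coordinates $x_k$ on $V_0$.

On $V_1^*$, the antilinear map $\gamma$ exchanges the $\lambda$- and $\bar\lambda$-eigenspaces of $\gamma^2$. On the $(-1)$-eigenspace it is a quaternionic structure. So $V_1$ has linear coordinates $u_j,v_j$ with
$$\gamma u_j=v_j,\qquad \gamma v_j=\lambda_ju_j,\qquad|\lambda_j|=1.$$
The same argument shows that every $\gamma$-stable complex subspace of $V_1$ has even dimension.

The form
$$\omega_0=\sum_kx_k\,dx_k+\sum_j(u_j\,dv_j+\lambda_jv_j\,du_j)\tag{2}$$
is invariant. Its Jacobian is $\Delta=\prod_j(-\lambda_j)\neq0$.

The volume form $dz=\bigwedge_k dx_k\wedge\bigwedge_j(du_j\wedge dv_j)$ satisfies $\gamma\,dz=\Delta\,dz$. Choose $\nu$ with $\nu^2=\Delta$ and put $\zeta=\nu\,dz$. Since $|\nu|=1$, we have $\gamma\zeta=\bar\nu\nu^2dz=\zeta$.

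**Step 2: the case of a nondegenerate zero.**

Regard the linear parts of $\omega$ and $\omega_0$ as complex bilinear forms $A$ and $A_0$ on $V$. Write $A(a,b)=A_0(La,b)$. Invariance of both forms gives $L\gamma=\gamma L$. Hence $L$ preserves $V^\gamma$, $V_0$ and $V_1$.

The non-real eigenvalues of $L|_{V_1}$ occur in conjugate pairs. The generalized eigenspace of a real eigenvalue is $\gamma$-stable, so it has even dimension. Therefore $\det(L|_{V_1})>0$, and
$$\operatorname{sign}\det L=\operatorname{sign}\det(L|_{V^\gamma})=\operatorname{ind}_0(\omega|_{V^\gamma}).$$

On the other hand, $\Omega_\omega=\mathbb C\zeta$ and
$$B(\zeta,\zeta)=\frac{\nu^2}{\Delta\det L}=\frac1{\det L}.$$
In the real basis $\zeta,i\zeta$ we have $\gamma=\operatorname{diag}(1,-1)$ and $J=(\operatorname{sign}\det L)\operatorname{diag}(1,-1)$. So $s(\gamma;\Omega_\omega)=\operatorname{sign}\det L$, as required.

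**Step 3: induction on $\mu=\dim\Omega_\omega$.**

If $\mu=0$, both sides vanish by (Z). Step 2 is the case $\mu=1$. Let $\mu\ge2$, and put $\omega_t=\omega+t\omega_0$ for small real $t$.

Consider the spaces $H_t=\bigoplus_y\Omega_{\omega_t,y}$, where $y$ runs over the zeros of $\omega_t$ near $0$. They form a vector bundle of rank $\mu$, on which the sum of the residue pairings is continuous and nondegenerate [AGV, §5]. Hence $s(\gamma;H_t)=s(\gamma;\Omega_\omega)$.

Choose an invariant scalar product on $H_t$ for which the summands are orthogonal. Then $J$ preserves each summand, while $\gamma$ permutes them. Only the fixed summands contribute to the trace, so
$$s(\gamma;\Omega_\omega)=\sum_{y\in V^\gamma}s(\gamma;\Omega_{\omega_t,y}).$$

The Jacobian of $\omega_t$ at $0$ is a polynomial in $t$ with leading coefficient $\Delta$. So for small $t\ne0$ the origin is a zero of multiplicity one, and every zero has multiplicity less than $\mu$.

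Translation by $y\in V^\gamma$ commutes with $\gamma$. By induction, the last sum therefore equals $\sum_y\operatorname{ind}_y(\omega_t|_{V^\gamma})$. By (Z) it runs over all zeros of $\omega_t|_{V^\gamma}$ near $0$, so it equals $\operatorname{ind}_0(\omega|_{V^\gamma})$. ∎

### Proof of Theorem A

We have $\pi^{-1}W=\bigcup_{\gamma\in\Gamma^-}V^\gamma$. Stratify $V$ by $\Gamma$-isotropy, with $\{0\}$ as a separate stratum. By (Z), $\operatorname{Re}\omega$ has no singular point other than $0$.

Choose a $\Gamma$-invariant adapted form, with multiplicities $m_x$. Each $V^\gamma$ is a closed union of strata. So the same form is adapted on each $V^\gamma$ and on $\pi^{-1}W$. In particular,
$$\operatorname{ind}_0(\omega|_{V^\gamma})=\sum_{x\in V^\gamma}m_x.$$
A point $x\in\pi^{-1}W$ is fixed by exactly $|G_x|$ elements of $\Gamma^-$. Formula (1) and Theorem B now give
$$\operatorname{sgn}(B|_{\Omega_\omega^\Gamma})=\frac1{|G|}\sum_{\gamma\in\Gamma^-}\sum_{x\in V^\gamma}m_x=\sum_{x\in\pi^{-1}W}\frac{m_x}{|Gx|}=\operatorname{ind}(\omega;W,0).$$

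For the last assertion, write the singularity as $V/G$ with $G\subset GL(V)$ containing no reflections [Pr]. The free locus $V^\circ$ is a Galois covering of the smooth part of $V/G$, and its complement has complex codimension at least two. So the intersection of $V^\circ$ with a small ball is simply connected.

Let $\sigma$ be an antiholomorphic involution of the germ. On that intersection, $\sigma\circ\pi$ lifts to an antiholomorphic map $\tilde\sigma$ into $V^\circ$. By Hartogs' theorem, $\tilde\sigma$ extends to the ball, and it fixes $0$. The germs $\tilde\sigma g\tilde\sigma$, for $g\in G$, cover the identity and so belong to $G$. Hence $\Gamma=G\cup G\tilde\sigma$ is a finite group. Its action can be linearized by §2.2. ∎

**Example.** Let $\Gamma$ be generated by $\gamma(u,v)=(\bar v,-\bar u)$, so that $G=\{\pm1\}$. This gives the real form $x^2+y^2+z^2=0$ of the $A_1$ singularity. Here $W$ is a point, so the signature must always be $1$.

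For $\omega=d(u^4+v^4)$, a basis of $\Omega_\omega^\Gamma$ is $du\wedge dv$ times
$$1,\quad u^2v^2,\quad u^2+v^2,\quad i(u^2-v^2),\quad iuv.$$
The first two span a hyperbolic plane. The other three are orthogonal to it and to each other, with signs $+,+,-$.

## 4. Compact zero sets

We express $s(\gamma;H_\omega(Y))$ as an equivariant Fredholm index that makes sense for smooth $(1,0)$-forms. We then deform $\omega$ smoothly and apply Theorem B. The tools are versions of Witten's deformation [Wi], of excision for indices [GL], and of Atiyah–Segal localization [AS, II]. We prove the versions we need.

We again assume $\Gamma=\langle\gamma\rangle$, and write $\{\,,\}$ for the anticommutator.

### 4.1. The pairing

Fix an invariant Hermitian metric on $Y$, and let $Z$ be the zero set of $\omega$. The space $H_\omega(Y)$ is the cohomology, in total degree $n$, of $Q=\bar\partial+\omega\wedge$ acting on smooth forms.

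On $Y\setminus Z$ put $\kappa=|\omega|^{-2}(\omega\wedge)^*$. Then $\{Q,\kappa\}=1+R$, where $R=\{\bar\partial,\kappa\}$ is a bundle map of bidegree $(-1,1)$. It is nilpotent and commutes with $Q$. Hence
$$h=\kappa(1+R)^{-1}\quad\text{satisfies}\quad\{Q,h\}=1.\tag{3}$$
Let $\psi$ be a compactly supported cutoff equal to $1$ near $Z$. The chain map $1-\{Q,(1-\psi)h\}$ is homotopic to the identity and has values supported in $\operatorname{supp}\psi$. So the cohomology can be computed with or without compact supports, on any neighbourhood of $Z$.

For a $(p,q)$-form $\beta$ put $\beta'=(-1)^p\beta$. For compactly supported forms, with $\alpha$ of degree $k$, define
$$B(\alpha,\beta)=\frac{(-1)^{k(k-1)/2}}{(2\pi i)^n}\int_Y\alpha\wedge\beta'.\tag{4}$$
This form has the following properties.

- It is symmetric. This follows from graded commutativity and the congruence $l(l-1)/2\equiv n+k(k+1)/2\pmod 2$ for $l=2n-k$.
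- The operator $\bar\partial$ is skew for $B$, by Stokes' theorem. So is $\theta\wedge$ for every $(1,0)$-form $\theta$, because $(\theta\wedge\beta)'=-\theta\wedge\beta'$.
- We have $B(\gamma\alpha,\gamma\beta)=\overline{B(\alpha,\beta)}$, because $\gamma$ multiplies the orientation by $(-1)^n$.

In particular, $B$ descends to $H_\omega(Y)$.

If $Z$ is a point, then $H_\omega(Y)=\Omega_\omega$ and (4) is the residue pairing. To see this, represent a holomorphic $n$-form $\alpha$ by $\psi\alpha+\bar\partial\psi\wedge h\alpha$. Then (4) becomes the Bochner–Martinelli integral for the residue [GH, Ch. 5, §1], up to a constant depending only on $n$.

To find the constant, take $\omega=\sum z_jdz_j$. The class of $dz$ is represented by $a_1\wedge\dots\wedge a_n$, where
$$a_j=\psi(z_j)\,dz_j+z_j^{-1}\bar\partial\psi(z_j)$$
and $\psi$ is now a cutoff on $\mathbb C$. Since $\int_{\mathbb C}a_j\wedge a_j'=2\pi i$, formula (4) gives $B(dz,dz)=1$. So the constant is $1$.

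### 4.2. A Fredholm index

Let $(\,,)$ be the real part of the $L^2$ product. Define a real-linear bundle map $J$ by
$$(\alpha,J\beta)=(2\pi)^n\operatorname{Re}B(\alpha,\beta).$$
In each bidegree, $J$ is the conjugate Hodge star times a constant of modulus one, so it is orthogonal. It is also symmetric, so $J^2=1$. It commutes with $\Gamma$ and with multiplication by real functions.

Call $(\phi,\theta)$ *admissible* if:

- $\phi\ge0$ is a smooth invariant function with compact support; and
- $\theta$ is a smooth invariant $(1,0)$-form on $Y$ with no zeros on the boundary of $U=\{\phi>0\}$.

For $t>0$, define an operator on $(p,q)$-forms on $U$ by
$$Q_t=\phi\,\bar\partial+(\tfrac n2-q)\,\bar\partial\phi\wedge{}+t\,\theta\wedge{}.$$
Then $Q_t=T(\bar\partial+\theta\wedge)T^{-1}$, where $T=\phi^{q-n/2}t^{p-n/2}$. The map $T$ is equivariant and preserves $B$, so $Q_t$ is skew for $B$. This means $Q_t^*J=-JQ_t$. Hence the operator
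$$D_t=Q_t+Q_t^*=D_0+tP,\qquad P=\theta\wedge{}+(\theta\wedge)^*,$$
anticommutes with $J$. It also commutes with $\Gamma$.

The operator $D_0$ is elliptic on $U$. Its coefficients extend smoothly to $Y$ with compact support, and its symbol is $O(\phi)$.

Let $b$ be a cutoff on $\mathbb R$ equal to $1$ near $0$. The functions $\psi_r=b(r^{-1}\log\phi)$ have compact support in $U$ and tend to $1$ as $r\to\infty$. They satisfy $\|[D_0,\psi_r]\|=O(1/r)$. Together with elliptic regularity, this shows that compactly supported smooth forms are dense, in the graph norm, in
$$\mathcal E=\{\alpha\in L^2(U):D_0\alpha\in L^2(U)\}.$$
Since $P$ is bounded, every $D_t$ is self-adjoint with domain $\mathcal E$.

We have $P^2=|\theta|^2$. The symbol of $D_0$ involves only exterior multiplication by $(0,1)$-forms and its adjoint, so it anticommutes with $P$. Thus $\{D_0,P\}$ is a bounded bundle map. For some constant $c$ and all $\alpha\in\mathcal E$, we get
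$$\|D_t\alpha\|^2\ge\|D_0\alpha\|^2+\int_U(t^2|\theta|^2-ct)|\alpha|^2.\tag{5}$$
For large $t$, the coefficient $t^2|\theta|^2-ct$ is at least $1$ outside a compact set $K\subset U$. The restriction $\mathcal E\to L^2(K)$ is compact by Rellich's lemma. So $D_t$ has finite-dimensional kernel and closed range, and is Fredholm.

For large $t$, put
$$I(\phi,\theta)=\tfrac12\operatorname{tr}_{\mathbb R}\big(\gamma J|_{\ker D_t}\big).$$
This is half the character, at $\gamma$, of the equivariant index of $D_t$ as a map from the $(+1)$-eigenspace of $J$ to the $(-1)$-eigenspace.

By homotopy invariance of the index, $I(\phi,\theta)$ is independent of large $t$. By a linear homotopy, it is also unchanged when $\theta$ is altered on a compact subset of $U$.

### 4.3. Three properties of the index

**Lemma 1.** *If $\theta$ is holomorphic on $U$, then $H_\theta(U)$ is finite-dimensional, $B$ is nondegenerate on it, and $I(\phi,\theta)=s(\gamma;H_\theta(U))$.*

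*Proof.* Now $Q_t^2=0$, so
$$\|D_t\beta\|^2=\|Q_t\beta\|^2+\|Q_t^*\beta\|^2\qquad(\beta\in\mathcal E).$$
Hence $\mathcal H=\ker D_t$ consists of the smooth $L^2$ forms killed by both $Q_t$ and $Q_t^*$. It is graded by total degree. We claim that the orthogonal projection $\Pi$ onto $\mathcal H$ identifies the compactly supported $Q_t$-cohomology with $\mathcal H$.

*Injectivity.* Let $\alpha$ be a compactly supported cocycle. Since $D_t$ is Fredholm and elliptic, we can write
$$\alpha=\Pi\alpha+Q_t\beta+Q_t^*\beta$$
with $\beta\in\mathcal E$ smooth. Approximating $\beta$ by compactly supported forms shows that $Q_t^*\beta$ is orthogonal to $\alpha$, $\Pi\alpha$ and $Q_t\beta$. So $Q_t^*\beta=0$. If $\Pi\alpha=0$, then $\alpha$ is exact, and by §4.1 it is exact with compact supports.

*Surjectivity.* Construct $h_t$ from $Q_t$ as in (3). It is bounded near $\partial U$, because the coefficients of $Q_t$ are smooth on $Y$ and $\theta\neq0$ on $\partial U$. Let $\psi\in C_c^\infty(U)$ equal $1$ near the zeros of $\theta$ in $U$.

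For $a\in\mathcal H$, the form $\beta=(1-\psi)h_ta$ lies in $L^2$, and $a-Q_t\beta$ is a compactly supported cocycle. Approximating elements of $\mathcal H$ in the graph norm shows that $Q_t\beta\perp\mathcal H$. Hence $\Pi(a-Q_t\beta)=a$. This proves the claim.

*The pairing.* For compactly supported cocycles $\alpha_j=\Pi\alpha_j+Q_t\beta_j$, the relation $Q_t^*J=-JQ_t$ gives
$$(\alpha_1,J\alpha_2)=(\Pi\alpha_1,J\Pi\alpha_2).$$
So $\Pi T$ is an equivariant isomorphism $H_\theta(U)\to\mathcal H^n$ that takes $(2\pi)^n\operatorname{Re}B$ to $(\cdot,J\cdot)$. Finally, $J$ maps $\mathcal H^k$ to $\mathcal H^{2n-k}$, so only $\mathcal H^n$ contributes to the trace defining $I$. ∎

**Lemma 2.** *Suppose $\theta$ has compact zero set, and both $\phi$ and $\tilde\phi$ equal $1$ near it. Then $I(\phi,\theta)=I(\tilde\phi,\theta)$.*

*Proof.* Choose an invariant real cutoff $\psi$ that equals $1$ on the zero set and is supported in the interior of $\{\phi=\tilde\phi=1\}$. On $L^2(U)\oplus L^2(\tilde U)$ consider
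$$\mathcal D=\begin{pmatrix}D_t&t\psi\\t\psi&-\tilde D_t\end{pmatrix}.$$
It is self-adjoint, equivariant, and odd for the grading $J\oplus(-J)$. Its off-diagonal part is compact on the domain. So the character of its index at $\gamma$ is $2I(\phi,\theta)-2I(\tilde\phi,\theta)$.

The off-diagonal entries of $\mathcal D^2$ are $\pm t[D_0,\psi]$. Therefore (5) gives
$$\|\mathcal D\alpha\|^2\ge\int\big(t^2(|\theta|^2+\psi^2)-c't\big)|\alpha|^2.$$
The function $|\theta|^2+\psi^2$ has a positive lower bound on $U\cup\tilde U$. So $\mathcal D$ is invertible for large $t$, and its index is zero. ∎

**Lemma 3.** *If $\gamma$ has no fixed point in $\operatorname{supp}\phi$, then $I(\phi,\theta)=0$.*

*Proof.* Choose an equivariant smooth embedding $e$ of $Y$ in an orthogonal representation $E'$ of $\Gamma$. For example, take the product of the translates of any embedding.

Put $E=(1-\gamma)E'$ and $v=(1-\gamma)e$. The map $v:Y\to E$ is equivariant, since $\Gamma$ is cyclic, and it vanishes only on $Y^\gamma$. Also $\det((1-\gamma)|_E)\ne0$.

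Grade $L^2(U)\otimes_{\mathbb R}\Lambda E$ by $J\otimes(-1)^{\deg}$, and consider the odd self-adjoint equivariant operators
$$\mathcal D_\tau=D_t\otimes1+\tau t\,J\otimes(v\wedge{}+\iota_v),\qquad0\le\tau\le1.$$
Since $D_tJ=-JD_t$, the anticommutator of the two terms involves only the commutators of $D_0$ with the components of $v$. Its norm is therefore $O(t)$. So (5) holds for $\mathcal D_\tau$, with $|\theta|^2+\tau^2|v|^2$ in place of $|\theta|^2$ and a new constant.

For large $t$, all $\mathcal D_\tau$ are thus Fredholm and $\mathcal D_1$ is invertible. Hence $\mathcal D_0$ has index zero. The character of that index at $\gamma$ is $2I(\phi,\theta)\det((1-\gamma)|_E)$, so $I(\phi,\theta)=0$. ∎

### 4.4. Proof of Theorem C

Put $F=Y^\gamma$. Choose $\phi$ equal to $1$ on an invariant open neighbourhood $O$ of $Z$.

Alter $\omega|_F$ on a compact subset of $O\cap F$ to obtain a form $\eta$ with finitely many zeros $y_1,\dots,y_r$, all nondegenerate. We may assume that near each $y_j$ the form $\eta$ is linear in a holomorphic chart that linearizes $\gamma$.

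In that chart, complexify $\eta$ on $V_0$ and add the $V_1$-part of (2). This gives an invariant holomorphic form $\theta_j$ that restricts to $\eta$ and has a nondegenerate zero at $y_j$.

A partition of unity and averaging, applied to real parts, now give a smooth invariant $(1,0)$-form $\theta$ such that:

- $\theta|_F=\eta$;
- $\theta=\theta_j$ near $y_j$;
- $\theta=\omega$ outside a compact subset of $O$.

By (Z), the zero set of $\theta$ is $\{y_1,\dots,y_r\}\sqcup Z'$, where $Z'$ is compact and disjoint from $F$.

Choose invariant cutoffs $\phi_0,\dots,\phi_r$ with disjoint supports. Take $\phi_0$ equal to $1$ near $Z'$ and supported away from $F$. For $j\ge1$, take $\phi_j$ equal to $1$ near $y_j$ and supported where $\theta=\theta_j$. By Lemma 1, homotopy invariance and Lemma 2,
$$s(\gamma;H_\omega(Y))=I(\phi,\omega)=I(\phi,\theta)=\sum_{j=0}^rI(\phi_j,\theta).$$
The term $j=0$ vanishes by Lemma 3. For $j\geq1$, Lemma 1 and Theorem B give
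$$I(\phi_j,\theta)=s(\gamma;\Omega_{\theta_j})=\operatorname{ind}_{y_j}\eta.$$
The sum of these terms is $\operatorname{Ind}(\omega|_F)$. ∎

## 5. Arbitrary singularities

We need a form of the functoriality of the radial index under proper maps.

**Lemma 4.** *Let $X\subset\mathbb R^N$, $\eta$ and $m_x$ be as in §2.3, with $X$ a small representative. Let $f:F\to X$ be a proper real analytic map from a manifold. Assume that, for every $y\in F$,*
$$df(T_yF)\supset T_{f(y)}S,\quad\text{where $S$ is the stratum through }f(y).\tag{6}$$
*Then $\operatorname{Ind}(f^*\eta)=\sum_xm_x\,\chi(f^{-1}(x))$.*

*Proof.* We may replace $\eta$ by the adapted form $\tilde\eta$, since this changes $f^*\eta$ only on a compact set. By (6), the zeros of $f^*\tilde\eta$ lie over the singular points of $\tilde\eta$. Fix such a point $x$, with stratum $S$ and coordinates $(u,w)$. We show that its fibre contributes $m_x\chi(f^{-1}(x))$.

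By the Whitney conditions, $(u,|w|^2)$ is a submersion on every other stratum near $x$ [Ma, Lemma 7.3]. So for *any* 1-form $\theta(u)$, the singular points of $\theta+d|w|^2$ in a fixed neighbourhood of $x$ are exactly the zeros of $\theta$ on $S$.

For an isolated zero $a$ of $\theta$, let $c(\theta,a)$ be the index of $f^*(\theta+d|w|^2)$ in a neighbourhood of the compact fibre over $a$. These numbers satisfy conservation of number under deformations of $\theta$.

At a nondegenerate zero, we can deform $\theta$ to its linear part, move the zero, and move the linear part within its component of the general linear group. So $c(\theta,a)$ depends only on the sign of the Jacobian. Call the two values $c_+$ and $c_-$. If $\dim S>0$, the family
$$(u_1^2-\tau)\,du_1+\sum_{j>1}u_j\,du_j$$
shows that $c_++c_-=0$. Splitting $\eta_x$ into nondegenerate zeros gives $c(\eta_x,x)=m_xc_+$. This is trivially true if $\dim S=0$.

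Finally, $c_+$ is the index of $d\rho$, where $\rho=(|u|^2+|w|^2)\circ f$. By the Poincaré–Hopf theorem, it equals $\chi(\{\rho\le\epsilon\})$ for small $\epsilon>0$. Since $\rho$ is analytic and this set is compact, the set is homotopy equivalent to $\rho^{-1}(0)=f^{-1}(x)$. ∎

### Proof of Theorem D

Let $X$ have a conjugation-invariant complex Whitney stratification in which $\{0\}$ is a stratum. The components of the real parts of the strata form a Whitney stratification of $X_{\mathbb R}$. Their tangent spaces are the real parts of the complex tangent spaces.

Let $f:Y\to X$ be a proper real holomorphic map from a manifold, satisfying the complex version of (6). Taking real parts shows that $Y_{\mathbb R}\to X_{\mathbb R}$ satisfies (6). If $\omega$ has an isolated singular point, then $f^*\omega$ can vanish only on the compact set $f^{-1}(0)$. Theorem C, formula (1) and Lemma 4 give
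$$\operatorname{sgn}(Y,f^*\omega)=\sum_xm_x\,\chi\big(f^{-1}(x)_{\mathbb R}\big).\tag{7}$$

**(a)** Use the strata $\{0\}$ and $X\setminus0$. Condition (6) holds. The fibres over $x\neq0$ are points, and $m_0=1$. So the right side of (7) equals
$$\chi(f^{-1}(0)_{\mathbb R})+\operatorname{ind}(\omega;X_{\mathbb R},0)-1.$$

**(b)** For a proper real holomorphic map $g:M\to X$ from a reduced complex space, define a function on $X_{\mathbb R}$ by
$$e_M(x)=\chi(g^{-1}(x)_{\mathbb R}).$$
We claim that, near $0$, $e_M$ is a finite signed sum of functions $e_{Y_j}$ with each $Y_j$ smooth and of pure dimension.

We argue by induction on $\dim M$. The case of dimension zero is trivial. After shrinking $X$, take a resolution $r:\tilde M\to M$ that is an isomorphism outside the singular locus $\Sigma$ and respects the real structure. The canonical resolution [BM] has these properties. Additivity of the Euler characteristic gives
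$$e_M=e_{\tilde M}+e_\Sigma-e_{r^{-1}\Sigma}.$$
Both $\Sigma$ and $r^{-1}\Sigma$ have smaller dimension than $M$. Splitting $\tilde M$ by dimension proves the claim.

Apply the claim to the identity map of $X$. We obtain maps $f_j:Y_j\to X$ and signs $\varepsilon_j$ with
$$\sum_j\varepsilon_j\,\chi\big(f_j^{-1}(x)_{\mathbb R}\big)=1\qquad(x\in X_{\mathbb R}).\tag{8}$$

A proper holomorphic map admits Whitney stratifications of source and target such that strata map submersively to strata [GM, Part I, §1.7]. This gives (6) for each $f_j$. Condition (6) is preserved when the stratification of the target is refined. Let $\mathcal S$ be a common conjugation-invariant Whitney refinement in which $\{0\}$ is a stratum.

Now multiply (7) for $f_j$ by $\varepsilon_j$ and sum over $j$. By (8),
$$\sum_j\varepsilon_j\operatorname{sgn}(Y_j,f_j^*\omega)=\sum_xm_x=\operatorname{ind}(\omega;X_{\mathbb R},0).\qquad∎$$
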